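# The unified expansion of Einstein's gravity to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Soni recently combined the Galilean and Carrollian expansions of general relativity into one expansion, labelled by a signature $s$ and the number $n$ of scaled directions, and derived its leading-order theory. We determine which of the resulting geometries are limits of exact solutions of Einstein's equations. For $2\le n\le d-1$ the leading-order equations say only that the scaled directions form a foliation. A limit must also solve the Kaluza–Klein equations of gravity coupled to a sigma model on each leaf. We prove that locally there is no further condition, at any order, for smooth data in the Carrollian class and for analytic data in both classes. For analytic data the resulting expansion converges. In the Carrollian class the exact solutions exist on arbitrary compact regions of suitable globally hyperbolic fibres, over any base. The proof rewrites the Einstein constraints as wave equations that stay regular in the limit. In particular, string Carroll gravity is a colliding plane wave system at each point of the base, and its stationary non-extremal horizons are necessarily Rindler.

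## 1 Introduction

General relativity has several degenerate limits, in which the light cones open up or close down along some directions. The resulting Galilean and Carrollian theories are usually derived by inserting a power series into the Einstein–Hilbert action or its field equations [2–4], and they have $p$-brane versions [5, 6]. The string Carroll case, with two scaled directions, describes the region near a non-extremal horizon [7–9]. The same scaling was used earlier for Planckian scattering [10].

Bhattacharya and Soni [1] treat all these cases at once. They multiply $n$ eigenvalues of the local metric by $\epsilon^2$, with $s=1$ if time is among them and $s=0$ otherwise. They obtain the leading-order action for arbitrary $(s,n)$ and check that two families of near-horizon geometries solve its equations. The subleading orders are left open.

A formal expansion does not tell us which of its solutions approximate real spacetimes. For the Newtonian limit this is settled by existence theorems [11, 12]. We know of no such theorem for the string Carroll or $p$-brane expansions. In this paper we prove one. For $2\le n\le d-1$ our results are:

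- The leading-order equations of [1] hold exactly when the scaled directions are integrable and the leading cosmological constant vanishes. Every fibred geometry therefore solves them.
- A limit of Einstein metrics must satisfy a further system on each fibre, eq. (2.3). Locally this system is also **sufficient**, for smooth data if $s=1$ and for analytic data if $s=0$.
- In these settings, every solution of the expansion, truncated at any order, is matched to that order by exact Einstein metrics. For analytic data the completed series converges.
- For $s=1$ the construction is not confined to small regions.

Several ingredients are known. Integrability at leading order appears in [5, 6]. The fibre equations are the usual Kaluza–Klein equations, and for $n=1$ and $n=d-1$ they reduce to equations of [4] and [2]. Yurtsever [13] used Cauchy stability to compare almost plane waves with plane ones. What is new is the sufficiency and the all-order statement.

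The main difficulty is to solve the constraints uniformly in $\epsilon$, since their usual elliptic form degenerates. Following an idea of Rácz [14], we evolve them along a spatial direction. His formulations need sign conditions that fail already for flat fibres with a constant transverse metric. We introduce a different one, which needs none.

In section 2 we state the result. Sections 3 and 4 derive the necessary conditions, and section 5 proves that they suffice. Section 6 treats special cases and shows that the hypotheses on $n$ and on the fibres cannot simply be dropped. Section 7 is about string Carroll gravity, and we conclude in section 8. Two analytic lemmas are proved in appendices A and B.

*Notation:* Spacetime has dimension $d\ge3$, and $m=d-n$. Indices $A,B,C$ label the scaling sector and $a,b$ the non-scaling sector. Indices $i,j$ label base coordinates, and $I,J,K,L$ label directions along an initial slice. A smooth function is $O(\epsilon^N)$ if its Taylor coefficients in $\epsilon$ of order below $N$ vanish.

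## 2 Unified geometry and its limits

As in [1], a *unified family* is a family of Lorentzian metrics that locally has the form

$$g_\epsilon=\epsilon^2\eta_{AB}E^AE^B+\eta_{ab}E^aE^b ,\tag{2.1}$$

where the coframe is smooth in the point and in $\epsilon^2$, up to $\epsilon=0$. There it equals $(e^A,e^a)$. The limit of the family is the *unified geometry*

$$h=\eta_{ab}e^ae^b,\qquad v^{\mu\nu}=\eta^{AB}e_A^\mu e_B^\nu .$$

We call $(h,v)$ an *Einstein limit* if the $g_\epsilon$ can be chosen to solve the vacuum equations with some cosmological constants $\Lambda(\epsilon)$. We write

$$\widehat\Lambda=\epsilon^2\Lambda,\qquad \lambda(\epsilon)=\frac{2\widehat\Lambda}{d-2},\qquad F^a{}_{AB}=de^a(e_A,e_B).$$

By Frobenius' theorem, $F=0$ exactly when $\ker h$ is tangent to a foliation. In that case we take coordinates $x^A$ along the fibres and $y^i$ on the base. Then $h=h_{ij}(x,y)\,dy^idy^j$, and $v$ is the inverse of a fibre metric $v_{AB}(x,y)$, with covariant derivative $\nabla_A$. Define

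$$K_A=\tfrac12h^{-1}\partial_Ah,\qquad \rho=|\det h_{ij}|^{1/2},\qquad \theta_A=\operatorname{tr}K_A=\partial_A\log\rho ,\tag{2.2}$$

where each $K_A$ is an $m\times m$ matrix. The *fibre equations*, with a constant $\lambda_0$, are

$$R_{AB}[v]-\nabla_A\theta_B-\operatorname{tr}(K_AK_B)=\lambda_0v_{AB},\qquad \nabla^AK_A+\theta^AK_A=-\lambda_0\mathbf 1 .\tag{2.3}$$

They contain no derivatives with respect to $y$.

**Theorem 1.** *Let $2\le n\le d-1$. Let $(h,v)$ be a unified geometry on a connected manifold, smooth if $s=1$ and analytic if $s=0$. It is an Einstein limit near every point if and only if $F=0$ and (2.3) holds for some $\lambda_0$. In that case $\lambda(\epsilon)\to\lambda_0$.*

Necessity holds for all smooth geometries with $1\le n\le d-1$. Sufficiency is the lowest-order case of Theorem 2 in section 5.

## 3 The leading-order theory

Substituting $h=\eta_{ab}e^ae^b$ in the leading-order action of [1] puts it in the form $\int e\,L\,d^dx$, with

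$$L=-\tfrac14F_{aAB}F^{aAB}-2\Lambda_{(-4)} .\tag{3.1}$$

Here $\Lambda_{(-4)}$ is the coefficient of $\epsilon^{-4}$ in $\Lambda$. Variations that mix the $e^A$ among themselves, or the $e^a$ among themselves, act algebraically on $F$. They give

$$F^a{}_{AC}F_{aB}{}^{C}=-L\,\eta_{AB},\qquad F_{aAB}F_b{}^{AB}=2L\,\eta_{ab}.\tag{3.2}$$

These equations force $L=0$ and $F=0$. Indeed, their traces are $F^2=-nL$ and $F^2=2mL$, so $L=F^2=0$. There are then two cases.

- If $s=0$, then $\eta_{AB}$ is positive. The diagonal entries of the second equation are sums of squares, so $F=0$.
- If $s=1$, then $\eta_{ab}$ is positive. The $00$ entry of the first equation gives $F^a{}_{0C}=0$. Then $F^2$ is a sum of squares, so again $F=0$.

It follows that $\Lambda_{(-4)}=0$. Conversely, $F=0$ and $\Lambda_{(-4)}=0$ make the action stationary, since it is quadratic in $F$. This solves the leading-order theory completely. In particular, its version with a non-zero cosmological constant has no solutions.

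The condition $F=0$ also follows directly from Einstein's equations. In the orthonormal coframe $(\epsilon E^A,E^a)$, every structure function is at most of order $\epsilon^{-1}$, except for those with leading term $\epsilon^{-2}F^a{}_{AB}$. A frame derivative costs at most one factor of $\epsilon^{-1}$. The leading Ricci tensor is therefore that of the two-step nilpotent Lie algebra defined by $F$ [15, 7.38]:

$$\epsilon^4R_{AB}\to-\tfrac12F^a{}_{AC}F_{aB}{}^C,\qquad \epsilon^4R_{ab}\to\tfrac14F_{aAB}F_b{}^{AB}.$$

For an Einstein family this gives (3.2) with $L=2\lim\epsilon^2\lambda$. Hence $F=0$.

## 4 Unified decomposition of the Einstein equations

We can now work on an open set $M\subset\mathbb R^n\times\mathcal B$, where $\mathcal B$ is the base. Since $E^a(\partial_A)=O(\epsilon^2)$, the fields

$$\mathcal G_{AB}=\epsilon^{-2}g_{AB},\qquad \mathcal G_{Ai}=\epsilon^{-1}g_{Ai},\qquad \mathcal G_{ij}=g_{ij}\tag{4.1}$$

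are smooth in $\epsilon$. At $\epsilon=0$ they form the **non-degenerate** metric $\mathcal G_0=v_{AB}\oplus h_{ij}$.

Call a tensor *even* if its components with an even (odd) number of base indices are even (odd) functions of $\epsilon$. Then $\mathcal G$ is even.

Conversely, every smooth even $\mathcal G$ with $\mathcal G|_{\epsilon=0}=\mathcal G_0$ defines a unified family with limit $(h,v)$. To see this, define $\beta$ by $\mathcal G_{AB}\beta^B_i=\mathcal G_{Ai}/\epsilon$. Then

$$g_\epsilon=\epsilon^2\mathcal G_{AB}(dx^A+\beta^A_idy^i)(dx^B+\beta^B_jdy^j)+(\mathcal G_{ij}-\epsilon^2\mathcal G_{AB}\beta^A_i\beta^B_j)\,dy^idy^j .$$

The coefficients are smooth even functions of $\epsilon$, and hence smooth functions of $\epsilon^2$ by Whitney's theorem. Orthonormalising each block gives (2.1).

*Ricci tensor:* Fix a Riemannian metric $\bar h$ on $\mathcal B$. Let $\bar\nabla$ be the Levi-Civita connection of the product of $\bar h$ with the Euclidean metric on $\mathbb R^n$. Let $S$ act as $1$ on vectors along $\mathbb R^n$ and as $\epsilon$ on vectors along $\mathcal B$. Then $\mathcal G=\epsilon^{-2}g_\epsilon(S\,\cdot,S\,\cdot)$.

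We rescale all tensors in the same way, with $S$ on lower indices and $S^{-1}$ on upper indices. Since $S$ is parallel, this just replaces $\bar\nabla$ by

$$D_\mu=(\partial_A,\ \epsilon\bar\nabla_i).$$

The rescaled Ricci tensor of $g_\epsilon$ is therefore

$$\mathcal R_{\mu\nu}=\epsilon^2\bar R_{\mu\nu}+D_\alpha C^\alpha_{\mu\nu}-D_\mu C^\alpha_{\alpha\nu}+C^\alpha_{\alpha\beta}C^\beta_{\mu\nu}-C^\alpha_{\mu\beta}C^\beta_{\alpha\nu},\tag{4.2}$$

$$C^\alpha_{\mu\nu}=\tfrac12\mathcal G^{\alpha\beta}\left(D_\mu\mathcal G_{\beta\nu}+D_\nu\mathcal G_{\beta\mu}-D_\beta\mathcal G_{\mu\nu}\right).$$

Einstein's equations become

$$\mathcal Z_{\mu\nu}[\mathcal G]:=\mathcal R_{\mu\nu}-\lambda(\epsilon)\,\mathcal G_{\mu\nu}=0 .\tag{4.3}$$

No negative power of $\epsilon$ is left, and all the operations preserve evenness. The trace of (4.3) shows that $\lambda$ is a smooth even function of $\epsilon$ for any Einstein family.

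*The limit:* At $\epsilon=0$ the non-zero components of $C$ are the Christoffel symbols of $v$, together with $C^i_{Aj}=(K_A)^i{}_j$ and $C^A_{ij}=-(hK^A)_{ij}$. Substituting in (4.2) gives

$$\mathcal R_{AB}=R_{AB}[v]-\nabla_A\theta_B-\operatorname{tr}(K_AK_B),\qquad \mathcal R_{Ai}=0,\qquad \mathcal R^i{}_j=-(\nabla^AK_A+\theta^AK_A)^i{}_j .$$

So (4.3) at $\epsilon=0$ is exactly (2.3), with $\lambda_0=\lambda(0)$. This proves the necessity in Theorem 1.

*Comment on the expansion:* Equations (2.3) say that $v_{AB}(x,y)dx^Adx^B+h_{ij}(x,y)dY^idY^j$ is an Einstein metric in $(x,Y)$ for each fixed $y$. The parameter $\epsilon$ measures how slowly these metrics vary along the base. In the same limit the Einstein–Hilbert action becomes, up to a boundary term,

$$\frac{\epsilon^{\,n-2}}{16\pi G}\int d^dx\,\sqrt{|v|}\,\rho\,\Big(R[v]+\theta^A\theta_A-\operatorname{tr}K^AK_A-2\widehat\Lambda(0)\Big).$$

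This is one order in $\epsilon^2$ beyond (3.1).

## 5 Solution of the expansion to all orders

Write $t=x^0$, $r=x^1$ and $\Sigma=M\cap\{t=0\}$. Fix a smooth even function $\lambda(\epsilon)$. A *seed of order* $N$, with $1\le N\le\infty$, is a smooth even family $\mathcal G^\circ$ such that

$$\mathcal G^\circ|_{\epsilon=0}=\mathcal G_0,\qquad \mathcal Z[\mathcal G^\circ]=O(\epsilon^N).$$

A solution of the expanded equations through order $\epsilon^{N-1}$ gives a seed of order $N$. By Borel's lemma, a formal solution to all orders gives a seed with $N=\infty$.

In the Carrollian class we use the following hypothesis.

**(H)** We have $v^{tt}<0$, the block $(v^{AB})_{A,B\ge1}$ is positive definite, and $\{t=0\}$ is a Cauchy surface in every fibre.

The first two conditions hold, for example, for Lorentzian fibre metrics written with zero shift. The base is arbitrary and may be closed.

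**Theorem 2.** *Let $2\le n\le d-1$, and let $\mathcal G^\circ$ be a seed of order $N$.*

*(a) Suppose that $s=1$ and (H) holds. Every compact subset of $M$ has a neighbourhood on which, for all small $\epsilon$, there is a smooth even family $\mathcal G$ with*

$$\mathcal Z[\mathcal G]=0,\qquad \mathcal G-\mathcal G^\circ=O(\epsilon^N).$$

*(b) Suppose that $\mathcal G^\circ$ and $\lambda$ are analytic, with $s=0$ or $1$. The same conclusion holds near every point, with $\mathcal G$ analytic in $(x,y,\epsilon)$. The metric $g_\epsilon$ is then a convergent power series in $\epsilon^2$.*

This completes the proof of Theorem 1, because any solution $\mathcal G_0$ of (2.3) is a seed of order $1$. Moreover, in the Carrollian class (H) always holds locally. Choose coordinates with $v_{AB}=\eta_{AB}$ at the given point, and take $M$ to be a small double cone $2|t|+|\vec x|<\delta$ times a small ball in the base.

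The proof uses the following lemma twice. It is proved in appendix A.

**Lemma 3.** *On an open subset of $\mathbb R_\tau\times\mathbb R^\ell\times\mathcal B$, with $D$ defined as in section 4, consider the system*

$$P^{\mu\nu}(p,\epsilon,u)\,D_\mu D_\nu u=\Phi(p,\epsilon,u,Du),\qquad (u,\partial_\tau u)|_{\tau=0}=(u_0,u_1),\tag{5.1}$$

*for a collection $u$ of tensor fields. Let the symmetric tensor $P$ and the function $\Phi$ be smooth for small $(\epsilon,u,Du)$. Suppose that $\Phi(p,\epsilon,0,0)$, $u_0$ and $u_1$ are $O(\epsilon^N)$, with $N\ge1$.*

*(a) Suppose that at $\epsilon=u=0$ we have $P^{\tau\tau}<0$ and the spatial block of $P$ is positive definite. Then near any compact set there is, for small $\epsilon$, a solution $u=O(\epsilon^N)$ that is smooth in $(p,\epsilon)$.*

*(b) Suppose that everything is analytic and $P^{\tau\tau}\ne0$ at $\epsilon=u=0$. Then near any point of $\{\tau=0\}$ there is an analytic solution $u=O(\epsilon^N)$.*

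*If the problem is invariant under $\epsilon\to-\epsilon$ combined with a sign for each base index, then $u$ is even.*

In case (a) of Theorem 2, enlarge the given compact set to a compact neighbourhood $Q$. We work near the larger compact set $\mathcal C$ that Lemma 4 of appendix B associates with $Q$. In case (b), take $\bar h$ flat, put the point at $x=0$, and choose $t$ with $v^{tt}\neq0$. For $s=0$ the slice $\Sigma$ is then timelike, which does no harm in the analytic setting.

### 5.1 The constraints as wave equations

Let $\gamma_{IJ}$ and $\chi_{IJ}$ be the rescaled metric and second fundamental form of $\Sigma$. Put $\pi^{IJ}=\chi^{IJ}-\gamma^{IJ}\operatorname{tr}\chi$, and let $\sigma=\pm1$ be the norm of the unit normal. The constraints are

$$\mathcal H:=\mathcal R[\gamma]+\sigma\Big(\pi^{IJ}\pi_{IJ}-\frac{(\operatorname{tr}\pi)^2}{d-2}\Big)-2\widehat\Lambda=0,$$

$$\mathcal M^J:=D_I\pi^{IJ}+C^I_{IL}\pi^{LJ}+C^J_{IL}\pi^{IL}=0 .\tag{5.2}$$

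Here $C$ and the scalar curvature $\mathcal R[\gamma]$ are built from $\gamma$ as in (4.2). By the Gauss–Codazzi equations, $\mathcal H$ and $\mathcal M$ are linear combinations of components of $\mathcal Z$. The seed data $(\gamma^\circ,\pi^\circ)$ therefore satisfy (5.2) up to $O(\epsilon^N)$.

Since $n\ge2$, the slice contains the fibre direction $r$, and $D_r=\partial_r$ carries no factor of $\epsilon$. We use $r$ as a time coordinate for an auxiliary Lorentzian inverse metric on $\Sigma$,

$$q=-\partial_r\otimes\partial_r+\sum_{A=2}^{n-1}\partial_A\otimes\partial_A+\bar h^{-1}.$$

Let $\gamma_0$ be the value of $\gamma^\circ$ at $\epsilon=0$. Moving indices and taking traces with $\gamma_0$, define

$$a_{IJ}=q_{IJ}-\frac{\operatorname{tr}q}{d-2}\,\gamma_{0\,IJ}.$$

Since $\dim\Sigma=d-1$, we have $\operatorname{tr}a=-\operatorname{tr}q/(d-2)$. Hence

$$a^{IJ}-\gamma_0^{IJ}\operatorname{tr}a=q^{IJ}.\tag{5.3}$$

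We correct the seed with a scalar $\varphi$ and a vector $X$:

$$\gamma_{IJ}=\gamma^\circ_{IJ}+\varphi\,a_{IJ},\qquad \pi^{IJ}=\pi^{\circ IJ}+b^{IL}D_LX^J+b^{JL}D_LX^I-b^{IJ}D_LX^L ,\tag{5.4}$$

where

$$b^{IJ}=(\gamma^{IK}\gamma^{JL}-\gamma^{IJ}\gamma^{KL})\,a_{KL}.$$

The tensor $b$ depends on $\varphi$ but not on its derivatives. By (5.3), $b=q$ at $\epsilon=\varphi=0$.

We now find the second derivatives of $(\varphi,X)$ in (5.2). In $\mathcal H$ they come only from $\mathcal R[\gamma]$. Its principal part is $(\gamma^{IK}\gamma^{JL}-\gamma^{IJ}\gamma^{KL})D_ID_J\gamma_{KL}$, which gives $b^{IJ}D_ID_J\varphi$.

In $\mathcal M^J$ they come only from $D_I\pi^{IJ}$, which gives

$$b^{IL}D_ID_LX^J+b^{JL}(D_ID_L-D_LD_I)X^I .$$

The commutator is $\epsilon^2$ times the curvature of $\bar h$ acting on $X$, so it contains no derivatives of $X$. With $u=(\varphi,X)$, the full nonlinear constraints are therefore

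$$b^{IJ}(p,\epsilon,\varphi)\,D_ID_Ju=\Phi(p,\epsilon,u,Du).\tag{5.5}$$

The source $\Phi(p,\epsilon,0,0)$ is minus the constraint error of the seed, so it is $O(\epsilon^N)$. The tensors $q$ and $a$ are block diagonal, so the system has the parity symmetry of Lemma 3.

Apply Lemma 3 with $\tau=r$ and zero data. We obtain even fields $(\gamma,\pi)=(\gamma^\circ,\pi^\circ)+O(\epsilon^N)$ that solve the constraints exactly.

### 5.2 The evolution equations

We use the wave gauge relative to the seed. Set

$$W_\mu=\mathcal G_{\mu\nu}\,\mathcal G^{\alpha\beta}\big(C^\nu_{\alpha\beta}[\mathcal G]-C^\nu_{\alpha\beta}[\mathcal G^\circ]\big),$$

and consider the reduced equations

$$\mathcal Z_{\mu\nu}[\mathcal G]-\nabla^{\mathcal G}_{(\mu}W_{\nu)}=0,\qquad \nabla^{\mathcal G}=D+C[\mathcal G].\tag{5.6}$$

Their principal part is $-\frac12\mathcal G^{\alpha\beta}D_\alpha D_\beta\mathcal G_{\mu\nu}$. At $\mathcal G=\mathcal G^\circ$ we have $W=0$, so the left side is $O(\epsilon^N)$. Thus $u=\mathcal G-\mathcal G^\circ$ obeys a system of the form (5.1), with $P=\mathcal G^{-1}$.

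On $\Sigma$ we set $\mathcal G_{IJ}=\gamma_{IJ}$ and $\mathcal G_{t\mu}=\mathcal G^\circ_{t\mu}$. We fix $\partial_t\mathcal G_{IJ}$ by requiring the second fundamental form to be the one found in section 5.1.

The remaining derivatives $\partial_t\mathcal G_{t\mu}$ are fixed by $W|_\Sigma=0$. This is possible because

$$W_I=\mathcal G^{tt}\partial_t\mathcal G_{tI}+\dots,\qquad W_t=\tfrac12\mathcal G^{tt}\partial_t\mathcal G_{tt}+\dots,$$

where the omitted terms are already known and $\mathcal G^{tt}\ne0$.

These prescriptions are smooth in $\epsilon$, or analytic in case (b). They return the data of the seed when $(\gamma,\pi)=(\gamma^\circ,\pi^\circ)$. The data for $u$ are therefore even and $O(\epsilon^N)$.

In case (a), hypothesis (H) gives the sign conditions on $P$. Lemma 3 with $\tau=t$ now gives an even solution $\mathcal G=\mathcal G^\circ+O(\epsilon^N)$ of (5.6).

### 5.3 Propagation of the gauge condition

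For fixed $\epsilon\ne0$, (5.6) is the ordinary gauge-reduced Einstein equation for $g_\epsilon$. The standard argument therefore applies [16, ch. 14]. The Bianchi identity gives

$$\Box W_\mu+R_\mu{}^\nu W_\nu=0 .$$

On $\Sigma$ we have $W=0$. The constraints say that the normal components of $\nabla_{(\mu}W_{\nu)}-\frac12g_{\mu\nu}\nabla\!\cdot\!W$ vanish there. This forces the normal derivative of $W$ to vanish as well.

In case (b), $W=0$ follows from uniqueness of analytic solutions. In case (a), $W=0$ on the domain of dependence of $\Sigma\cap\operatorname{int}\mathcal C$. By Lemma 4, this domain contains $Q$ for all small $\epsilon\neq0$.

Hence $\mathcal Z[\mathcal G]=0$, and Theorem 2 is proved. ∎

*Comment on the expansion:* A truncated solution can thus be continued to all orders without changing the terms already found. In the setting of (a), every formal solution is the asymptotic expansion of exact Einstein metrics on any compact set.

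## 6 Special cases and obstructions

### 6.1 Non-relativistic gravity

For $(s,n)=(0,d-1)$ we have $h=-\rho^2dy^2$, where $y$ is Newtonian time. Equations (2.3) become

$$\nabla^2\rho=-\lambda_0\rho,\qquad \rho\,R_{AB}[v]=\nabla_A\nabla_B\rho+\lambda_0\rho\,v_{AB}.$$

These are the static Einstein equations at each instant, as found in [2]. Theorem 2(b) is a local statement here, and it does not address conditions at infinity.

### 6.2 Carroll gravity

For $n=1$ there is no direction $r$, and extra conditions appear. All indices on $\Sigma$ are now base indices. So $\mathcal M^j$ is $\epsilon$ times the ordinary divergence of $\pi^{ij}$, and $\mathcal R[\gamma]=\epsilon^2R[\gamma]$.

A limit must therefore also obey the momentum constraint $\nabla_i\pi^{ij}=0$, as in electric Carroll gravity [4].

If $K_t=0$ on $\Sigma$, there is a further condition. Evenness gives $\pi=O(\epsilon^2)$, and $\mathcal H=0$ then gives $R[h]=2\lim\Lambda$. So a static $h$ of non-constant scalar curvature is not an Einstein limit.

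Away from the zeros of $K_t$ we have a converse.

**Proposition.** *Let $n=1$. An analytic solution of (2.3) that obeys the momentum constraint on $\Sigma$ is the limit of an analytic Einstein family near each point of $\Sigma$ where $K_t\ne0$.*

*Proof.* Keep $\gamma=h|_\Sigma$ and $\lambda=\lambda_0$. Choose base coordinates with $\chi_{22}\ne0$ at the point. Since $\partial\mathcal H/\partial\pi^{ij}=2\sigma\chi_{ij}$, the implicit function theorem solves $\mathcal H=0$ for $\pi^{22}$. The result is analytic in $y$, $\epsilon^2$ and the other components of $\pi$.

Keep the remaining $\pi^{ij}$ with $i,j\ge2$ at their limiting values. Then $\nabla_i\pi^{ij}=0$ is a Cauchy–Kovalevskaya system in the direction $y^1$ for the components $\pi^{1j}$. Solve it with the limiting values as initial data.

The solution is analytic in $\epsilon^2$, and by uniqueness it equals the given $\pi$ at $\epsilon=0$. Sections 5.2 and 5.3 now apply with the seed $\mathcal G_0$. ∎

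### 6.3 Closed fibres

Under (H), the Cauchy slices of the fibres are open subsets of $\mathbb R^{n-1}$. They cannot be replaced by closed manifolds. For $m\ge2$, take a torus as base and set

$$v_{AB}dx^Adx^B=-dt^2+d\vec x^{\,2},\qquad h=t^2e^{2f(z)}dy^2+dz^2+(\text{flat directions}),\qquad t>0,$$

with $f$ periodic and non-constant. For fixed $z$ this gives a flat Milne metric, so (2.3) holds with $\lambda_0=0$. If $n\ge2$ and $\vec x\in\mathbb R^{n-1}$, Theorem 2(a) makes it an Einstein limit on every compact set.

Now let $\vec x$ range over a torus, and suppose that an Einstein family exists near the closed slice $t=1$. Integrating the momentum constraint against $\xi=\xi(z)\partial_z$ gives

$$\int\sqrt\gamma\;\pi^{IJ}\mathcal L_\xi\gamma_{IJ}=0 .$$

The flow of $\xi$ commutes with $S$. This identity therefore holds for the rescaled fields and passes to $\epsilon=0$.

There $\pi^y{}_y=0$ and $\pi^z{}_z=-1$, so it becomes $\int e^f\xi'\,dz=0$. For $\xi=f'$ the integral equals $-\int e^ff'^2dz\ne0$. Hence no such family exists.

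## 7 String Carroll gravity

We now take $(s,n)=(1,2)$ and $\lambda_0=0$, which includes any fixed cosmological constant. Write the fibre metric as $-2e^{2\omega}dx^+dx^-$. Equations (2.3) read

$$\partial_+(\rho K_-)+\partial_-(\rho K_+)=0,$$

$$\partial_\pm\theta_\pm-2\theta_\pm\partial_\pm\omega+\operatorname{tr}K_\pm^2=0,$$

$$2\partial_+\partial_-\omega+\partial_+\theta_-+\operatorname{tr}(K_+K_-)=0 .\tag{7.1}$$

These are the equations of colliding plane waves [17], with one copy at each point of the base. The unimodular part of $h$ has $d(d-3)/2$ components, which is the number of graviton polarisations.

By Theorem 1, (7.1) are the complete local equations of string Carroll gravity as a limit of general relativity. They are stronger than the leading-order equations. For example, $AdS_2$ fibres with $h$ constant along them solve the leading-order theory. They violate (2.3) for every $\lambda_0$, so they are not an Einstein limit.

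### 7.1 Waves over an arbitrary base

Let $\hat h(x^+,y)$ be any smooth one-parameter family of Riemannian metrics on $\mathcal B$ with a fixed volume form. Put $\omega=0$ and $h=w^2\hat h$, with $w=w(x^+,y)$. Then (7.1) reduces to the linear equation

$$\partial_+^2w+\frac{1}{4m}\operatorname{tr}\big[(\hat h^{-1}\partial_+\hat h)^2\big]\,w=0 .$$

Suppose that $w>0$ on a causal diamond times $\mathcal B$. Theorem 2(a) then gives exact vacuum metrics with this limit on any compact subset. No symmetry, analyticity or smallness of $\hat h$ is needed.

### 7.2 Near-horizon geometries

In Gaussian null coordinates, the near-horizon scaling of a non-extremal Killing horizon gives Rindler fibres with $h$ constant along them [9]. This solves (2.3). We now show that the fibre equations allow nothing else.

**Corollary.** *Let $(h,v)$ be a string Carroll Einstein limit with $\lambda_0=0$. Suppose that a fibre has the metric $-f(r)\,du^2+2\,du\,dr$, with $f(0)=0$ and $f'(0)=2\kappa\ne0$. Suppose also that $h$ does not depend on $u$ there. Then, near $r=0$, $h$ is constant along this fibre and $f=2\kappa r$.*

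*Proof.* The trace of the second equation in (2.3) is $\nabla^2\rho=(f\rho')'=0$. Evaluating $f\rho'$ at $r=0$ shows that it vanishes, so $\theta_A=0$.

The $rr$ component of the first equation now gives $\operatorname{tr}K_r^2=0$. Since $K_r$ is self-adjoint with respect to the positive metric $h$, it vanishes. As $K_u=0$ too, the first equation reduces to $R_{AB}[v]=0$. This gives $f''=0$. ∎

## 8 Discussion and outlook

We have found the equations that characterise limits of Einstein metrics in the unified expansion, and shown that no new local obstruction appears at higher orders. The table lists what has been proved.

| $(s,n)$ | Necessary conditions | They are sufficient for |
|---|---|---|
| $s=1$, $2\le n\le d-1$ | $F=0$ and (2.3) | smooth data, locally and on all compact sets under (H) |
| $s=0$, $2\le n\le d-1$ | $F=0$ and (2.3) | analytic data, locally |
| $n=1$ | (2.3) and the momentum constraint | analytic data with $K_t\ne0$, locally |

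In all three rows, analytic data give a locally convergent expansion.

Several questions remain. We have not treated smooth non-analytic data in the Galilean class. There the time derivative carries a factor of $\epsilon$, and Lemma 3(a) does not apply. For closed fibres we have given one obstruction but not a complete list. Our estimates hold on compact sets, so they do not reach singularities or infinity. Finally, we kept only even powers of $\epsilon$, as in [1]. Odd powers would allow $\mathcal G_{Ai}\ne0$ at $\epsilon=0$, which adds Kaluza–Klein vector fields to (2.3).

## A Proof of Lemma 3

*Part (a).* Choose a cut-off function $\psi$, with $0\le\psi\le1$, that equals $1$ near the compact set. Multiply $\Phi$ and the data by $\psi$. Replace $P$ by $\psi P+(1-\psi)P_*$, where $P_*$ is $-\partial_\tau\otimes\partial_\tau$ plus the inverse of the product metric on $\mathbb R^\ell\times\mathcal B$. The sign conditions on $P$ are convex, so they are preserved.

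We may now replace space by a closed manifold $Y=T^\ell\times\mathcal B'$ that contains the spatial support of $\psi$. Here $\mathcal B'$ is $\mathcal B$ if the base is closed, and otherwise the double of a large compact domain in it.

Introduce $p_0=\partial_\tau u$ and $p_I=D_Iu$. The system becomes

$$\partial_\tau u=p_0,$$

$$-P^{\tau\tau}\partial_\tau p_0-2P^{\tau I}D_Ip_0-P^{IJ}D_Ip_J=-\Phi,$$

$$P^{IJ}\partial_\tau p_J-P^{IJ}D_Jp_0=0 .\tag{A.1}$$

It preserves the relation $p_I=D_Iu$. It is symmetric hyperbolic for every small $\epsilon$, **including** $\epsilon=0$. The reason is that the factor $\epsilon$ in $D_i$ only multiplies a symmetric coefficient matrix, while the coefficient of $\partial_\tau$ stays positive definite.

Put $\epsilon=\delta\sin\vartheta$, and regard $\vartheta\in S^1$ as one more space coordinate, with no derivatives in that direction. Then (A.1) is a symmetric hyperbolic system on $Y\times S^1$ for $U=(u,p_0,p_I)$.

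We use the standard theory of such systems [18, ch. 16]. Smooth data have a unique smooth local solution. It continues as long as its $H^k$ norm stays bounded and its values stay in a compact subset of the domain of the coefficients. Here $k>\frac12\dim(Y\times S^1)+1$.

The data, and the source at $U=0$, are $O(\delta)$ in $H^k$. As long as $\|U\|_{H^k}$ is below a small fixed constant, the energy estimate gives

$$\Big|\frac{d\mathsf E}{d\tau}\Big|\le c\,(\mathsf E+\delta).$$

Here $\mathsf E$ is a norm equivalent to $\|U\|_{H^k}$, and $c$ is independent of small $\delta$.

By Gronwall's inequality, $\mathsf E\le c_T\delta$ for $|\tau|\le T$. For any $T$, the solution therefore exists on this whole interval if $\delta$ is small enough. It is smooth in $\vartheta$. Restricting to $|\vartheta|<\pi/2$ gives a solution that is smooth in $\epsilon$ for $|\epsilon|<\delta$.

At $\epsilon=0$, uniqueness gives $U=0$. Let $j<N$, and suppose that all $\epsilon$-derivatives of $U$ of order below $j$ vanish at $\epsilon=0$. Then $\partial_\epsilon^jU|_{\epsilon=0}$ solves a homogeneous linear symmetric hyperbolic system with zero data, so it vanishes too. Hence $U=O(\epsilon^N)$.

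The cut-off respects the parity symmetry. Evenness therefore follows from uniqueness at each fixed $\epsilon$.

*Part (b).* Divide by $P^{\tau\tau}$ and apply the Cauchy–Kovalevskaya theorem, with $\epsilon$ as an additional independent variable. The order of vanishing and the evenness follow as above, from uniqueness of analytic solutions. ∎

## B A uniform domain of dependence

**Lemma 4.** *Assume (H), and let $Q\subset M$ be compact. There are a compact set $\mathcal C\subset M$, with $Q\subset\operatorname{int}\mathcal C$, and a number $\delta>0$ with the following property. If $0<|\epsilon|<\delta$ and $|\mathcal G-\mathcal G_0|<\delta$ on $\mathcal C$, then $Q$ lies in the $g_\epsilon$-domain of dependence of $\Sigma\cap\operatorname{int}\mathcal C$.*

*Proof.* Exhaust $M$ by compact sets $\mathcal C_l$ with $Q\subset\operatorname{int}\mathcal C_l$. Take $\delta_l\to0$ so small that $dt$ stays timelike on $\mathcal C_l$.

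Suppose that the claim fails for every pair $(\mathcal C_l,\delta_l)$. Then there are $\epsilon_l\to0$, metrics $\mathcal G_l$ within $\delta_l$ of $\mathcal G_0$ on $\mathcal C_l$, and causal curves $c_l$ starting at points $p_l\in Q$. Each $c_l$ runs towards $\Sigma$ and reaches $\partial\mathcal C_l$ without crossing $\Sigma$. Passing to a subsequence, we may assume that $p_l\to p$ and, say, that $t(p_l)>0$.

In the fibre through $p$, let $\mathcal J$ be the part of the causal past of $p$ with $t\ge0$. It is compact, because $\{t=0\}$ is a Cauchy surface of that fibre [19, ch. 14]. Fix $j$ with $\mathcal J\subset\operatorname{int}\mathcal C_j$. For $l>j$, follow $c_l$ until it first meets $\partial\mathcal C_j$, and parametrise it by $t$.

The vector $T=(\dot x,\dot y/\epsilon_l)$ satisfies $T^t=1$ and $\mathcal G_l(T,T)\le0$. It is therefore bounded on $\mathcal C_j$, uniformly in $l$. So the curves are uniformly Lipschitz, and $\dot y=O(\epsilon_l)$. Since $h$ is positive, we also have $v_{AB}\dot x^A\dot x^B\le o(1)$.

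By the Arzelà–Ascoli theorem, a subsequence converges to a curve in the fibre through $p$. The limit is causal for $v$, because the light cones are convex. It runs from $p$ to $\partial\mathcal C_j$, directed to the past and within $t\ge0$. This contradicts $\mathcal J\subset\operatorname{int}\mathcal C_j$. ∎
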